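\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sab}{\mathrm{sab}}
\newcommand{\ssi}{\mathrm{ss}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\kd}{kd}
\DeclareMathOperator{\gr}{gr}
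\begin{document}

\title{On the relative motive of a smooth group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the commutativity hypothesis from the decomposition, due to Ancona, Huber and Pepin Lehalleur, of the rational motive of a smooth group scheme over a noetherian base of finite dimension. We find the exact condition on the connected components under which their formula persists.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a smooth group scheme of finite type over a noetherian scheme $S$ of finite dimension. It need not be commutative or affine, and its fibres may degenerate. We attach to $G$ a Lie algebra $P(G/S)$ in the category of rational motives over $S$, called the \emph{primitive motive}, and a canonical morphism
\[
\psi_{G/S}\colon M_S(G)\longrightarrow\Bigl(\bigoplus_{n=0}^{\kd(G/S)}\Sym^nP(G/S)\Bigr)\otimes M_S(\pi_0(G/S)).\tag{$*$}
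\]
The main result (Theorem \ref{main}) is that $(*)$ is an isomorphism if and only if $G$ has \emph{inner components}. This means that, in each geometric fibre, conjugation acts trivially on the semiabelian quotient of the neutral component and by inner automorphisms on its semisimple quotient. Every group scheme with connected fibres has this property. So does every commutative one. In the latter case $P(G/S)$ is the $1$-motive $M_1(G/S)$, and $(*)$ is the decomposition of Ancona, Huber and Pepin Lehalleur \cite[Theorem 3.3]{AHP}. Among the non-commutative examples are reductive group schemes over any base, parahoric group schemes, and smooth connected models of arbitrary algebraic groups.

\medskip

The motive $P(G/S)$ is odd of Kimura dimension $\kd(G/S)$, so $M_S(G)$ is Kimura finite when the components are inner. Without any condition on the components, $M_S(G)$ is the sum of at most $\kd(G/S)+1$ eigenspaces for the power maps. This gives a decomposition of Beauville type for the motivic cohomology of every smooth group scheme (Corollary \ref{chow}).

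\medskip

For non-commutative $G$, a summand $\Sym^nP(G/S)$ can contribute to homology in several degrees. We separate the degrees by a canonical K\"unneth filtration (Theorem \ref{filtration}) and prove that it splits when $S$ is regular of dimension at most one (Theorem \ref{splitting}).

One might hope that the commutative theorem holds word for word. Section \ref{sect:real} disproves this in three ways.
\begin{enumerate}
\item If the components are not inner, there may be no isomorphism at all between the two sides of $(*)$, and $M_S(G)$ need not be Kimura finite.
\item The Hopf algebra $M_S(G)$ of the Iwahori group scheme over the affine line is not commutative, although all its geometric fibres are. The first factor in $(*)$ therefore has to be read as an enveloping algebra.
\item Over a smooth surface the K\"unneth filtration need not split, even after Betti realization.
\end{enumerate}

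\medskip

The commutative theory begins with abelian schemes \cite{DM,Ku}. It was extended to commutative groups over a field in \cite{AEH} and over a base in \cite{AHP}. For recent integral refinements in the case of abelian schemes, see \cite{Ka}. On the non-commutative side, the closest result known to us is Biglari's computation of the motive of a split reductive group over a perfect field \cite{Bi}. We use \cite{AHP} and \cite{Bi} as inputs.

\medskip

In \cite{AHP} the sheaf $G\otimes\Q$ supplies the target of $(*)$, and one then tests on geometric fibres. We keep the test, but there is no such sheaf for us, so $P(G/S)$ has to be found inside $M_S(G)$. An iterated reduced diagonal of $M_S(G^0)$ vanishes on each geometric fibre. A tensor nilpotence argument, modelled on Thomason's for perfect complexes \cite{Th}, shows that a higher iterate vanishes over $S$. The convolution logarithm of the identity is then a finite sum, and $P(G/S)$ is its image. This use of the logarithm comes from the proof of the Cartier--Milnor--Moore theorem in \cite{Pa,Ca}. For abelian schemes the logarithm appears in \cite{Ku}, and O'Sullivan \cite[Theorem 5.1.6]{OS} derived the decomposition from an abstract Hopf theorem.

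\subsection*{Organization of the paper}
After some group theory in Section \ref{sect:groups}, we construct $P(G/S)$ in Section \ref{sect:prim}. The main theorem is formulated in Section \ref{sect:main} and proved in Section \ref{sect:proof}. Section \ref{sect:filt} treats the K\"unneth filtration and Section \ref{sect:real} the counterexamples. Appendix \ref{app:motives} contains the facts on motives that we use, including the nilpotence lemma. Appendix \ref{app:hopf} contains the formal part of the argument.

\section*{Conventions}

Schemes are noetherian of finite dimension. Group schemes are smooth and of finite type unless we say otherwise. The map $x\mapsto x^m$ is denoted by $[m]$; in general it is not a homomorphism. Geometric points have algebraically closed fields.

We write $\DA(S)$ for the stable category of \'etale motives with rational coefficients, $\Q$ for its unit and $M_S(X)$ or $M(X)$ for the homological motive of a smooth $S$-scheme $X$. Geometric means constructible. We put $H^{n,w}(X)=\Hom_{\DA(X)}(\Q,\Q(w)[n])$.

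We regard $\Sym^nN$ as the image of the symmetrizer on $N^{\otimes n}$ and put $\Sym N=\bigoplus_n\Sym^nN$. The motive $N$ is odd of Kimura dimension $n$ if $\Sym^nN\neq0$ and $\Sym^{n+1}N=0$. Hopf algebras and Lie algebras are taken in the triangulated category. Filtrations are finite towers in the underlying stable $\infty$-category.

\section{Group schemes}\label{sect:groups}

Let $G/S$ be a group scheme. The neutral components of the fibres form an open normal subgroup scheme $G^0$ \cite[VI$_B$, 3.10]{SGA3}. Let $p\colon G\to\pi_0(G/S)=G/G^0$ be the projection. Its target is an \'etale algebraic space of finite type, that is, a constructible sheaf, and its formation commutes with base change. This is \cite[Lemma 1.1]{AHP}, whose proof makes no use of commutativity. Let $o(G/S)$ be the least common multiple of the exponents of the geometric fibres of $\pi_0(G/S)$.

Suppose for the moment that $G$ is connected over an algebraically closed field. Let $L$ be its largest smooth connected affine subgroup, so that $G/L$ is an abelian variety. Let $R_u$ be the unipotent radical of $L$ and put $\bar G=G/R_u$. Let $D$ be the derived group of $L/R_u$ and $Z$ the reduced neutral component of the centre of $\bar G$. We set
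\[
G^{\sab}=\bar G/D,\qquad G^{\ssi}=\bar G/Z .
\]
Every automorphism of $G$ acts on these two quotients.

\begin{lemma}\label{structure}
The groups $Z$ and $G^{\sab}$ are semiabelian, the groups $D$ and $G^{\ssi}$ are semisimple, and the homomorphisms $Z\times D\to\bar G\to G^{\sab}\times G^{\ssi}$ are isogenies.
\end{lemma}

\begin{proof}
Rosenlicht's decomposition \cite[\S5.1]{Br} gives $\bar G=Z\cdot(L/R_u)$. The radical of the reductive group $L/R_u$ commutes with both factors, so it lies in $Z$. Hence $\bar G=Z\cdot D$. The intersection $Z\cap D$ is central in $D$, so it is finite. The affine part of $Z$ is smooth, connected and central in $L/R_u$, so it is a torus. All the assertions follow.
\end{proof}

\begin{definition}
Let $G/S$ be a group scheme. For a geometric point $\bar s$, let $g_{\bar s}$ be the dimension of the largest abelian quotient variety of $G^0_{\bar s}$, and let $r_{\bar s}$ be the dimension of a maximal torus of $G^0_{\bar s}$.
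\begin{enumerate}
\item We put $\kd(G/S)=\max_{\bar s}(2g_{\bar s}+r_{\bar s})$.
\item We say that $G$ has \emph{inner components} if, for all $\bar s$ and all $g\in G(\bar s)$, conjugation by $g$ induces the identity of $(G^0_{\bar s})^{\sab}$ and an inner automorphism of $(G^0_{\bar s})^{\ssi}$.
\end{enumerate}
\end{definition}

\section{The primitive motive $P(G)$}\label{sect:prim}

The group law and the diagonal make $M_S(G)$ a cocommutative Hopf algebra, in which $M_S([m])$ is the $m$-th convolution power of the identity. We use the notation of Appendix \ref{app:hopf}: $\delta_n$ is the $n$-fold reduced diagonal, and a Hopf algebra is \emph{conilpotent} if some $\delta_n$ is zero. The following two results are quoted.

\begin{theorem}[{\cite[Theorem 3.3]{AHP}}]\label{thmAHP}
Let $G/S$ be commutative with connected fibres, and let $M_1(G/S)$ be the motive of the sheaf $G\otimes\Q$. It is odd of Kimura dimension $\kd(G/S)$. There is an isomorphism of Hopf algebras $M_S(G)\simeq\Sym M_1(G/S)$ whose component of degree one is the summation map, and $M_S([m])$ acts on $\Sym^n$ by $m^n$.
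\end{theorem}

\begin{theorem}[\cite{Bi}]\label{thmBi}
Let $G$ be a connected semisimple group of rank $r$ over an algebraically closed field, and let $d_1,\dots,d_r\geq2$ be the degrees of its Weyl group. Then $M(G)\simeq\Sym\bigl(\bigoplus_i\Q(d_i)[2d_i-1]\bigr)$ as a motive.
\end{theorem}

\begin{proposition}\label{field}
Let $G$ be connected over an algebraically closed field $k$.
\begin{enumerate}
\item The morphism $M(G)\to M(G^{\sab})\otimes M(G^{\ssi})$ is an isomorphism.
\item The Hopf algebra $M(G)$ is conilpotent and commutative. Its primitive part is isomorphic to
\[
M_1(G^{\sab})\oplus\bigoplus_i\Q(d_i)[2d_i-1],
\]
where the $d_i$ are the degrees of $G^{\ssi}$. This motive is odd of Kimura dimension $\kd(G/k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $G\to\bar G$ is a tower of $\G_a$-torsors, so it is an isomorphism on motives. By Lemma \ref{structure}, it suffices to prove the same for every isogeny $f\colon Z\times D\to G'$. Let $\Gamma$ be the group of $k$-points of the kernel. Then $f$ is the quotient by $\Gamma$ followed by a finite universal homeomorphism. The second map is an isomorphism on motives by (A3) of Appendix \ref{app:motives}. By \'etale descent, it remains to see that translation by $(z,y)\in\Gamma$ is the identity of $M(Z\times D)$.

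The group $D(k)$ is generated by root subgroups, so translation by $y$ is $\A^1$-homotopic to the identity. If $z$ has order $m$, the translation $t_z$ satisfies $[m]\circ t_z=[m]$ on $Z$. Since $M([m])$ is invertible by Theorem \ref{thmAHP}, we get $M(t_z)=\id$.

(2) By (1) and Lemma \ref{tensor} we may treat the two factors separately. Let $\bar M$ be the kernel of the counit of $M(G)$, so that $\delta_n$ takes values in $\bar M^{\otimes n}$.

Let $G$ be semiabelian. The morphism $\delta_n$ intertwines $M([2])$ and $M([2])^{\otimes n}$. The eigenvalues of the former are at most $2^{\kd(G/k)}$, and those of the latter on $\bar M^{\otimes n}$ are at least $2^n$. So $\delta_n=0$ for large $n$. By Proposition \ref{hopf} the primitive part is the eigenspace of $M([2])$ for the eigenvalue $2$, which is $M_1(G)$.

Let $G$ be semisimple. The motives $\Q(a)[b]$ are pairwise non-isomorphic and have endomorphism ring $\Q$, so the Krull--Schmidt theorem holds for their finite sums. By Theorem \ref{thmBi}, $\bar M$ is such a sum in which $a\geq1$ and $b-a\geq1$. In $\bar M^{\otimes n}$ we thus have $b-a\geq n$. By (A5) there is no non-zero morphism $\Q(a)[b]\to\Q(a')[b']$ with $b'-a'>b-a$. Hence $\delta_n=0$ for large $n$. The primitive part $P$ is a summand of $\bar M$, and $\Sym P\simeq M(G)$. By induction on $a$, the multiplicities of the $\Q(a)[b]$ in $P$ are determined by those in $\Sym P$. Therefore $P\simeq\bigoplus_i\Q(d_i)[2d_i-1]$. The components of the bracket $P\otimes P\to P$ lie in groups $H^{2w+1,w}(k)$, which are zero by (A5). So $M(G)$ is commutative.

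Finally, each $\Q(d)[2d-1]$ is odd of Kimura dimension one. The rank of $G^{\ssi}$ and the torus rank of $G^{\sab}$ add up to the dimension of a maximal torus of $G$. This gives the stated Kimura dimension.
\end{proof}

\begin{proposition}\label{conil}
If $G/S$ has connected fibres, then $M_S(G)$ is conilpotent.
\end{proposition}

\begin{proof}
Put $c=\kd(G/S)+1$. By Propositions \ref{field} and \ref{hopf}(3), the morphism $\delta_c$ vanishes at every geometric point. By Lemma \ref{nilpotence}, $\delta_c^{\otimes a}=0$ for some $a\geq 1$. Coassociativity gives $\delta_{ac}=\delta_c^{\otimes a}\circ\Delta^a=0$.
\end{proof}

Proposition \ref{hopf} now applies to $M_S(G^0)$ for any group scheme $G/S$.

\begin{definition}\label{defP}
The \emph{primitive motive} $P(G/S)$ is the primitive part of $M_S(G^0)$, with its Lie bracket. Explicitly, it is the image of the idempotent
\[
\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\sum_{m=0}^n(-1)^{n-m}\binom nm M_S([m]),
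\]
where the inner sum is zero for large $n$. Let $\alpha_{G^0}\colon M_S(G^0)\to P(G/S)$ be the projection. For a positive multiple $o$ of $o(G/S)$, let $q\colon G\to G^0$ be the map $x\mapsto x^o$, and put
\[
\alpha_G=\tfrac1o\,\alpha_{G^0}\circ M_S(q)\colon M_S(G)\to P(G/S).
\]
\end{definition}

Since $\alpha_{G^0}\circ M_S([m])=m\,\alpha_{G^0}$, the morphism $\alpha_G$ does not depend on $o$.

\begin{lemma}\label{natural}
The pair $(P(G/S),\alpha_G)$ is functorial in $G$ and commutes with base change. If $G$ is commutative, it is canonically isomorphic to $M_1(G/S)$ with its summation map.
\end{lemma}

\begin{proof}
Homomorphisms and base change commute with the power maps, which proves the first claim. Let $G$ be commutative. If the fibres are connected, both pairs are the projection of $M_S(G)$ to the eigenspace of $M_S([2])$ for the eigenvalue $2$. In general $M_1(G/S)=M_1(G^0/S)$. The summation map is natural and $M_1$ is additive \cite[Lemma 2.6]{AHP}, so the summation maps of $G$ and $G^0$ are related by the formula of Definition \ref{defP}.
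\end{proof}

\section{Statement of the main theorem}\label{sect:main}

The next definition is that of \cite{AHP}, with $P$ in place of $M_1$.

\begin{definition}
The morphism $\alpha_G^{\otimes n}\circ\Delta^n$ factors through $\Sym^nP(G/S)$. Let $\varphi_G\colon M_S(G)\to\Sym P(G/S)$ be the sum of these morphisms, almost all of which are zero. We put
\[
\psi_{G/S}=(\varphi_G\otimes M_S(p))\circ\Delta .
\]
We write $\Uc P(G/S)$ for the symmetric coalgebra $\Sym P(G/S)$, equipped with the product of the enveloping algebra as in Proposition \ref{hopf}.
\end{definition}

\begin{theorem}\label{main}
Let $S$ be a noetherian scheme of finite dimension and $G$ any smooth $S$-group scheme of finite type.
\begin{enumerate}
\item The motive $P(G/S)$ is geometric, and it is odd of Kimura dimension $\kd(G/S)$.
\item There is a unique decomposition
\[
M_S(G)=\bigoplus_{n=0}^{\kd(G/S)}\mathfrak h_n(G/S)
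\]
such that $M_S([m])$ acts on $\mathfrak h_n(G/S)$ by $m^n$ whenever $m\equiv1$ modulo $o(G/S)$. This decomposition and the morphism $\psi_{G/S}$ are natural in $G$ and commute with base change.
\item The morphism
\[
\psi_{G/S}\colon M_S(G)\to\Bigl(\bigoplus_{n=0}^{\kd(G/S)}\Sym^nP(G/S)\Bigr)\otimes M_S(\pi_0(G/S))
\]
is an isomorphism if and only if $G$ has inner components.
\item In that case $\psi_{G/S}$ is an isomorphism of Hopf algebras
\[
M_S(G)\simeq\Uc P(G/S)\otimes M_S(\pi_0(G/S)),
\]
and it maps $\mathfrak h_n(G/S)$ onto $\Sym^nP(G/S)\otimes M_S(\pi_0(G/S))$.
\end{enumerate}
\end{theorem}

For commutative $G$ the bracket is zero, and Lemma \ref{natural} shows that we get back \cite[Theorem 3.3]{AHP}. Applying $\Hom(-,\Q(w)[i])$ to (2) gives the following.

\begin{corollary}\label{chow}
For every $G/S$ and all $i,w$, we have
\[
H^{i,w}(G)=\bigoplus_{n=0}^{\kd(G/S)}\bigl\{x\ \big|\ [m]^*x=m^nx\text{ for all }m\equiv1\bmod o(G/S)\bigr\}.
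\]
\end{corollary}

For $S$ regular and $i=2w$ this is a decomposition of the rational Chow groups, which extends \cite[Theorem 3.9]{AHP}.

\section{Proof of the main theorem}\label{sect:proof}

We abbreviate $P=P(G/S)$, $\Pi=\pi_0(G/S)$ and $o=o(G/S)$. Let $q\colon G\to G^0$ be the $o$-th power map and $\nu\colon G^0\to G$ the inclusion. By Proposition \ref{hopf}, $\varphi_{G^0}\colon M(G^0)\to\Uc P$ is an isomorphism of Hopf algebras, and $M([m])$ is an automorphism of the coalgebra $M(G^0)$ for $m\neq0$. Consider the morphism of coalgebras
\[
\rho=M([o])^{-1}\circ M(q)\colon M(G)\to M(G^0).
\]
It satisfies $\rho\circ M(\nu)=\id$ and $\alpha_{G^0}\circ\rho=\alpha_G$. Hence $\varphi_G=\varphi_{G^0}\circ\rho$, and we may identify $\psi_{G/S}$ with
\begin{equation}\label{rho}
(\rho\otimes M(p))\circ\Delta\colon M(G)\to M(G^0)\otimes M(\Pi).
\end{equation}

\subsection{The case over an algebraically closed field}

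\begin{proposition}\label{criterion}
Over an algebraically closed field $k$, the morphism $\psi_{G/k}$ is an isomorphism if and only if $G$ has inner components.
\end{proposition}

\begin{proof}
By \eqref{rho}, $\psi_{G/k}$ is an isomorphism if and only if $q$ induces an isomorphism $M(G^0g)\to M(G^0)$ for every $g\in G(k)$. Fix $g$ and let $\theta$ be conjugation by $g$. Put $A=(G^0)^{\sab}$ and $B=(G^0)^{\ssi}$.

Suppose that $\theta$ is trivial on $A$ and inner on $B$. Since $B(k)$ is generated by root subgroups, $\theta$ acts trivially on $M(B)$. By Proposition \ref{field}(1), it acts trivially on $M(G^0)$. For $x\in G^0$ we have
\[
q(xg)=x\,\theta(x)\cdots\theta^{o-1}(x)\,g^o .
\]
So $x\mapsto q(xg)g^{-o}$ induces the convolution product
\[
\id*M(\theta)*\dots*M(\theta^{o-1})=\id^{*o}=M([o]),
\]
which is invertible.

Conversely, suppose that $M(G^0g)\to M(G^0)$ is an isomorphism. Let $q_A$ and $q_B$ be the maps from $G^0g$ to $A$ and $B$ induced by $q$. By Proposition \ref{field}(1), both are injective on cohomology with $\Q_\ell$-coefficients, where $\ell$ is a prime invertible in $k$. We use the fact that $xg$ commutes with $q(xg)$, that is,
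\begin{equation}\label{commute}
x\,\theta(q(xg))\,x^{-1}=q(xg).
\end{equation}
In $A$ this says $(\theta-1)\circ q_A=0$. So the endomorphism $\theta-1$ of the semiabelian variety $A$ is zero on $H^1(A,\Q_\ell)$, and hence it is zero.

Assume that $\theta$ is not inner on $B$. Then it acts non-trivially on the Dynkin diagram, so it changes the isomorphism class of some irreducible representation. Characters of distinct irreducible representations are linearly independent. We thus have a class function $\chi$ on $B$ with $\chi\circ\theta\neq\chi$. By \eqref{commute}, $q_B$ factors through the closed subvariety $\{\chi\circ\theta=\chi\}$. This is affine of dimension less than $b=\dim B$, so $q_B^*$ is zero on $H^b(B,\Q_\ell)$ by Artin vanishing. But this group is non-zero, by Theorem \ref{thmBi} and the equality $b=\sum_i(2d_i-1)$. This is a contradiction.
\end{proof}

\subsection{The general case}

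\begin{proof}[Proof of Theorem \ref{main}]
(1) The motive $P$ is a summand of $M(G^0)$, so it is geometric. By (A1) and Lemma \ref{natural}, the vanishing of $\Sym^nP$ can be tested on geometric fibres, where Proposition \ref{field} applies.

(2) Let $e_n$, for $0\leq n\leq\kd(G/S)$, be the projector of $M(G^0)$ onto $\Sym^nP$. For $m=1+oa$ with $a\in\Z$, we have $x^m=x\cdot q(x)^a$ on $G$. Therefore
\[
M([m])=\sum_{n=0}^{\kd(G/S)}a^n\ \id*\bigl(M(\nu)\circ e_n\circ M(q)\bigr).
\]
Substituting $a=(m-1)/o$, we can write $M([m])=\sum_{n=0}^{\kd(G/S)}m^np_n$ with endomorphisms $p_n$ independent of $m$. The relation $[m]\circ[m']=[mm']$ gives
\[
\sum_{i,j}m^im'^j\,p_ip_j=\sum_n(mm')^np_n
\]
for all $m,m'$ in an infinite set. Comparing coefficients shows that the $p_n$ are orthogonal idempotents, and $m=1$ shows that their sum is the identity. Their images are the eigenspaces of any one $M([m])$ with $m>1$ and $m\equiv1\bmod o$. This gives uniqueness, naturality and compatibility with base change. The assertions on $\psi_{G/S}$ follow from Lemma \ref{natural}.

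(3) By (2) and (A1), this follows from Proposition \ref{criterion}.

(4) For $m\equiv1\bmod o$ we have $\alpha_G\circ M([m])=m\alpha_G$ and $p\circ[m]=p$. This identifies $\mathfrak h_n(G/S)$. It remains to prove that $\rho$ is multiplicative.

In the category of cocommutative coalgebras in $\DA(S)$, the tensor product is the categorical product and Hopf algebras are group objects. Let $N$, $E$ and $Q$ be the groups of coalgebra morphisms from $M(G\times_SG)$ to $M(G^0)$, $M(G)$ and $M(\Pi)$ respectively. We have homomorphisms $N\to E\xrightarrow{p}Q$ with trivial composite, and a map $\rho\colon E\to N$ which is the identity on $N$. In particular $N$ is a subgroup of $E$. Moreover:
\begin{itemize}
\item the $m$-th power map of $N$ is bijective for $m\neq0$;
\item $\rho(x)^o=x^o$ for $x\in E$, so $\rho(x)=1$ if and only if $x^o=1$;
\item $(\rho,p)\colon E\to N\times Q$ is bijective, because \eqref{rho} is an isomorphism.
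\end{itemize}
It follows that $N=\ker p$. Let $s\in E$ satisfy $s^o=1$, and let $y\in N$. Then $ysy^{-1}$ and $s$ have the same image under $(\rho,p)$. So $s$ commutes with $y$, and hence $\rho(ys)=y$. Consequently every $x\in E$ can be written as $\rho(x)s$ with $s^o=1$.

Apply this to the two projections $x_1,x_2\in E$, writing $x_i=\rho(x_i)s_i$. Let $\Gamma$ be the group generated by $s_1$ and $s_2$. Its image in $Q$ lies in the image of $\Pi(G\times_SG)$. The latter is a finite group, since a constructible sheaf on a noetherian scheme has finitely many sections. So $\Gamma\cap N$ is central and of finite index in $\Gamma$. By Schur's theorem the commutator subgroup of $\Gamma$ is finite. As $s_1$ and $s_2$ have finite order, $\Gamma$ is finite. Since $N$ is torsion-free, $\Gamma\cap N=1$. Hence $(s_1s_2)^o=1$, and
\[
\rho(x_1x_2)=\rho\bigl(\rho(x_1)\rho(x_2)s_1s_2\bigr)=\rho(x_1)\rho(x_2).
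\]
This is the required identity $\rho\circ\mu=\mu\circ(\rho\otimes\rho)$.
\end{proof}

When the components are not inner, there can still be a non-canonical isomorphism.

\begin{proposition}\label{section}
If $M(p)$ has a section, then $M(G)\simeq\Sym P\otimes M(\Pi)$. A section exists when $S$ is the spectrum of a field, and in general over the strata of a finite stratification of $S$.
\end{proposition}

\begin{proof}
A section $\sigma$ gives a morphism $\mu\circ(M(\nu)\otimes\sigma)\colon M(G^0)\otimes M(\Pi)\to M(G)$. To see that it is invertible we may work over an algebraically closed field. After choosing coset representatives, it is given by a square matrix over the ring $\Hom(\Q,M(G^0))$, congruent to the identity modulo the augmentation ideal. This ideal is nilpotent. Indeed, $M(G^0)$ is commutative by Proposition \ref{field}, so $M([2])$ is multiplicative and its eigenspaces form a finite grading of the algebra.

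Over a field, the smooth scheme $G$ contains a finite \'etale subscheme $T$ that surjects onto $\Pi$, and $M(T)\to M(\Pi)$ has a section. The last claim follows by (A2) and noetherian induction.
\end{proof}

\section{The K\"unneth filtration}\label{sect:filt}

\subsection{Construction}

For $n=0,1$, let $\Cc_n(S)$ be the thick subcategory of $\DA(S)$ generated by the motives $f_!\Q$, with $f\colon X\to S$ separated of finite type and with fibres of dimension at most $n$. These are the geometric cohomological $n$-motives studied in \cite{PL}, where arguments like those of the next two lemmas can also be found. The categories $\Cc_n$ are stable under pullback, and under $u_!$ for $u$ quasi-finite and separated.

\begin{lemma}\label{orth}
If $V\in\Cc_0(S)$, $N\in\Cc_1(S)$ and $w\geq1$, then $\Hom(V(w),N)=0$.
\end{lemma}

\begin{proof}
Let $\Cc'(S)\subset\Cc_0(S)$ be the thick subcategory generated by the $M_S(X)$ with $X/S$ \'etale, separated and of finite type. These categories are stable under $j_!$ for open immersions $j$. They are also stable under $i_*$ for a closed immersion $i\colon Y\to S$. Indeed, an \'etale $Y$-scheme is covered by open subschemes of the form $X_Y$ with $X/S$ \'etale, and $i_*M_Y(X_Y)$ is the cone of $M_S(X\smallsetminus X_Y)\to M_S(X)$; one concludes by Mayer--Vietoris. Over the strata of a suitable stratification, a quasi-finite morphism is finite \'etale up to a finite universal homeomorphism. By localization and (A3), we get $\Cc'=\Cc_0$.

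We may therefore take $V=M_S(X)$. By compactification and localization we may take $N=f_*\Q[n]$ with $f\colon X'\to S$ proper. The group in question is then $H^{n,-w}(X\times_SX')$, which is zero by (A5).
\end{proof}

We use two families of subcategories:
\begin{enumerate}
\item[(a)] $\Tc_1=\Cc_1(1)$, and $\Tc_d=\Cc_0(d)$ for $d\geq2$;
\item[(b)] $\Tc_d=\Cc_0(d)$ for $d\geq0$.
\end{enumerate}
In either case let $\Tc(S)$ be the triangulated subcategory generated by the $\Tc_d(S)$.

\begin{lemma}\label{slices}
\begin{enumerate}
\item Every $N\in\Tc(S)$ has a unique finite filtration $\cdots\to F^{d+1}N\to F^dN\to\cdots\to N$ with $\gr^dN\in\Tc_d(S)$. It is functorial and commutes with pullback. The category $\Tc(S)$ is thick.
\item A geometric motive lies in $\Tc(S)$ if all its geometric fibres lie in $\Tc$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{orth}, $\Hom(\Tc_d,\Tc_e)=0$ for $d>e$. So the $\Tc_d(S)$ form a semi-orthogonal decomposition of $\Tc(S)$, and pullback preserves it. An idempotent of $N$ acts on the triangles of the filtration, so a summand of $N$ has a filtration of the same kind. This proves (1).

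For (2), by localization and noetherian induction it is enough to find a non-empty open $U$ with $N|_U\in\Tc(U)$. At a geometric generic point, $N$ is a summand of an object built by finitely many cones from shifts of generators. By (A2) these data spread out to a generic cover $u\colon U'\to U$ in the sense of Appendix \ref{app:motives}. Thus $u^*(N|_U)\in\Tc(U')$. Now $N|_U$ is a summand of $u_*u^*(N|_U)$, which lies in $\Tc(U)$.
\end{proof}

\begin{theorem}\label{filtration}
Let $G/S$ be a group scheme.
\begin{enumerate}
\item The motive $P(G/S)$ has a unique finite filtration $F^d$, $d\geq1$, with graded pieces $P_1\in\Cc_1(S)(1)$ and $P_d\in\Cc_0(S)(d)$ for $d\geq2$. It is natural in $G$ and commutes with base change. At a geometric point $\bar s$ we have
\[
(P_1)_{\bar s}\simeq M_1((G^0_{\bar s})^{\sab}),\qquad(P_d)_{\bar s}\simeq\Q(d)[2d-1]^{\oplus m_d}\quad(d\geq2),
\]
where $m_d$ is the multiplicity of $d$ among the degrees of $(G^0_{\bar s})^{\ssi}$.
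\item If $G$ has inner components, then $M_S(G)$ has a canonical finite decreasing filtration with graded pieces
\[
K_i=\Bigl(\bigoplus_{\sum_d(2d-1)n_d=i}\ \bigotimes_d\Sym^{n_d}P_d\Bigr)\otimes M_S(\pi_0(G/S)).
\]
The Betti and $\ell$-adic realizations of $K_i$, whenever defined, are concentrated in cohomological degree $-i$.
\end{enumerate}
\end{theorem}

We call the filtration in (2) the \emph{K\"unneth filtration}.

\begin{proof}
Let $A$ be semiabelian over an algebraically closed field. Then $M_1(A)$ is an extension of the $1$-motive of an abelian variety by copies of $\Q(1)[1]$. The abelian variety is an isogeny factor of the Jacobian of a smooth projective curve $X$, so its $1$-motive is a summand of $M(X)=f_!\Q(1)[2]$, where $f$ is the structure map. Hence $M_1(A)\in\Cc_1(1)$. Part (1) now follows from Proposition \ref{field} and Lemma \ref{slices} for family (a).

For (2), reindex the filtration so that $P_d$ is the piece of index $2d-1$. Take the induced filtration on $\Sym P(G/S)$ and apply Theorem \ref{main}. The formula for $K_i$ holds because passage to the associated graded is symmetric monoidal. The claim on realizations can be checked on geometric fibres, where $P_d$ is realized in degree $1-2d$.
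\end{proof}

For affine fibres, a graded form of $(*)$ holds with no condition on the components.

\begin{proposition}\label{affine}
If the fibres of $G$ are affine, then $M_S(G)$ has a canonical finite filtration with associated graded $\Sym(\bigoplus_dP_d)\otimes M_S(\pi_0(G/S))$.
\end{proposition}

\begin{proof}
By Proposition \ref{field}, Lemma \ref{slices} for family (b) applies to $M(G)$, $M(G^0)$, $M(\Pi)$ and $P$. Looking at fibres, we find $\gr^0M(G)=M(\Pi)$ and $\gr^0P=0$. Thus $\gr^dP=P_d$ by uniqueness. Since $\Cc_0(a)\otimes\Cc_0(b)\subset\Cc_0(a+b)$, the functor $\gr=\bigoplus_d\gr^d$ is symmetric monoidal. So $\gr M(G^0)=\Sym(\bigoplus_dP_d)$, and multiplication gives a morphism
\[
\gr M(G^0)\otimes\gr^0M(G)\to\gr M(G).
\]
On a geometric fibre, this is obtained by applying $\gr$ to the isomorphism $M(G^0)\otimes M(\Pi)\simeq M(G)$ given by coset representatives. We conclude by (A1).
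\end{proof}

We do not know whether Proposition \ref{affine} holds for all $G$.

\subsection{Splitting over a Dedekind scheme}

\begin{theorem}\label{splitting}
Let $S$ be regular of dimension at most one. Then the filtration of $P(G/S)$ splits. In particular, if $G$ has inner components, then $M_S(G)\simeq\bigoplus_iK_i$.
\end{theorem}

We may assume that $S$ is connected, with generic point $\eta$, and that $G$ has connected fibres. Then $G$ is separated \cite[VI$_B$, 5.5]{SGA3}. Say that a geometric motive is \emph{of degree zero} if each of its geometric fibres is a finite sum of copies of $\Q$.

\begin{lemma}\label{dedekind}
If $V,V'\in\DA(S)$ are of degree zero and $n>w+1$, then $\Hom(V,V'(w)[n])=0$.
\end{lemma}

\begin{proof}
Over a field this group vanishes already for $n>w$, by Lemma \ref{generic} and (A5). Let $j\colon U\to S$ be a dense open subscheme with finite complement $i$. The localization triangle for $V'$ and the case of a field give
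\[
\Hom(V,V'(w)[n])=\Hom(V,j_!j^*V'(w)[n]).
\]
By (A2) and (A3), $V'_\eta$ becomes a sum of copies of $\Q$ over a finite separable extension. Let $f\colon S'\to S$ be the normalization in this extension; it is finite, and $S'$ is regular. For small $U$, the motive $j^*V'$ is a summand of a sum of copies of $j^*f_*\Q$. So we may assume $V'=f_*\Q$. By adjunction, after replacing $S$ with $S'$, we may assume $V'=\Q$.

A morphism $V\to\Q(w)[n]$ vanishes at $\eta$, hence on some $U$. It therefore factors through $i_*i^*V$. By (A4),
\[
\Hom(i_*i^*V,\Q(w)[n])=\Hom(i^*V,\Q(w-1)[n-2]),
\]
and this is zero because $n-2>w-1$.
\end{proof}

The lemma says nothing about the abelian part of $P_1$. For that we use the centre of $G$.

\begin{lemma}\label{central}
There are a commutative group scheme $C/S$ with connected fibres and a homomorphism $C\to G$ such that, for every geometric point $\bar s$, the map $C_{\bar s}^{\sab}\to G_{\bar s}^{\sab}$ has finite kernel and its cokernel is a torus.
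\end{lemma}

\begin{proof}
The group $G_\eta$ has a smooth connected central subgroup with affine quotient \cite[Theorem 1]{Br}. Its schematic closure $C'$ is a flat central subgroup scheme of $G$, possibly not smooth. The quotient $G/C'$ is a flat separated group scheme of finite type \cite[Th\'eor\`eme 4.C]{An}. Its generic fibre is affine, so all its fibres are affine \cite[Proposition 2.3.1]{An}.

Let $Y$ be the reduced neutral component of $C'_{\bar s}$. In the notation of Lemma \ref{structure} for $G_{\bar s}$, the image of $Y$ in $\bar G$ lies in $Z$. So the kernel of $Y\to G_{\bar s}^{\sab}$ is an extension of a finite group by a unipotent one, and $Y^{\sab}\to G_{\bar s}^{\sab}$ has finite kernel. The cokernel is a semiabelian quotient of the affine group $G_{\bar s}/Y$, so it is a torus.

The scheme $C'$ is smooth outside finitely many fibres. Let $C''\to C'$ be its group smoothening along these fibres \cite[7.1, Theorem 5]{BLR}. It is smooth and commutative, and $C''(R)=C'(R)$ for every strict henselization $R$ of $S$. Put $C=(C'')^0$. Let $\ell$ be a prime invertible at $\bar s$, and let $R$ be the strict henselization at $\bar s$. Over $R$, the map $[\ell^n]$ is \'etale on $C'$ and on $C''$, since these are flat and it is \'etale on their fibres. Hence
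\[
C''[\ell^n](\bar s)=C''[\ell^n](R)=C'[\ell^n](R)=C'[\ell^n](\bar s).
\]
So $C_{\bar s}^{\sab}\to Y^{\sab}$ is an isomorphism on rational Tate modules, and it is an isogeny.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
If $V,V'$ are of degree zero and $d<e$, then
\begin{equation}\label{ext}
\Hom\bigl(V(d)[2d-1],V'(e)[2e]\bigr)=0,
\end{equation}
by Lemma \ref{dedekind} with $w=e-d$ and $n=2w+1$. Thus $\Hom(P_d,P_e[1])=0$ for $2\leq d<e$. Descending induction on $d$ gives $F^2\simeq\bigoplus_{d\geq2}P_d$.

It remains to show that the boundary map $\partial\colon P_1\to F^2[1]$ is zero. Take $C$ as in Lemma \ref{central}, and let $W$ be the cone of the composite $P(C/S)\to P(G/S)\to P_1$. Since $\partial$ vanishes on $P(G/S)$, it factors through $W$. By Lemma \ref{central} and the exactness of $M_1$ \cite[Lemma 2.6]{AHP}, each geometric fibre of $W$ is the $1$-motive of a torus. So $W=V(1)[1]$ with $V$ of degree zero, and $\Hom(W,F^2[1])=0$ by \eqref{ext}.
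\end{proof}

\section{Realizations and counterexamples}\label{sect:real}

In this section we work over $\C$ and use the Betti realization $R_B$ of \cite{Ay1}. For $f\colon X\to S$ smooth and separated of relative dimension $d$, we have $R_BM_S(X)=Rf_!\Q[2d]$. For a sheaf $\mathcal F$ on $S^{\an}$ this gives, functorially in $X$,
\begin{equation}\label{betti}
\Hom(R_BM_S(X),\mathcal F[n])=H^n(X^{\an},f^*\mathcal F).
\end{equation}

\subsection{Components that are not inner}

\begin{proposition}
Let $S=\PP^1$ and let $G$ be the normalizer of the diagonal torus in $\SL(\mathcal O\oplus\mathcal O(1))$. Then $M_S(G)$ is not isomorphic to $\Sym P(G/S)\otimes M_S(\pi_0(G/S))$, and it is not Kimura finite.
\end{proposition}

\begin{proof}
The scheme $G$ is the disjoint union of $\PP^1\times\G_m$ and $\A^2\smallsetminus\{0\}$. Its cohomology has total dimension $4+2=6$. The cohomology sheaves of $R_BM_S(G)$ are $\Q^2$ in degrees $0$ and $-1$. If $M_S(G)$ were the sum of an even and an odd motive, their realizations would have only even and only odd cohomology sheaves respectively. We would get $R_BM_S(G)\simeq\Q^2\oplus\Q^2[1]$, and \eqref{betti} would give total dimension $8$. So $M_S(G)$ is not Kimura finite. The other motive in the statement is $(\Q\oplus\Q(1)[1])^{\oplus2}$, which is Kimura finite.
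\end{proof}

\subsection{The Lie bracket}

Given a function $t$ and a line bundle $\mathcal L$ on $S$, let $G(t,\mathcal L)$ be the $S$-scheme of quadruples
\[
(a,b,c,d)\in\mathcal O\oplus\mathcal L\oplus\mathcal L^{-1}\oplus\mathcal O,\qquad ad-tbc=1 .
\]
We give it the group law
\[
(a,b,c,d)(a',b',c',d')=(aa'+tbc',\ ab'+bd',\ ca'+dc',\ tcb'+dd')
\]
of the matrices $\left(\begin{smallmatrix}a&b\\ tc&d\end{smallmatrix}\right)$. It is smooth and affine over $S$. Its fibres are $\SL_2$ where $t\neq0$, and $\G_m\ltimes\G_a^2$ where $t=0$.

\begin{proposition}
Let $S=\A^1$ with coordinate $t$, and let $G=G(t,\mathcal O)$ be the Iwahori group scheme. Then $M_S(G)$ is not commutative. Equivalently, the bracket of $P(G/S)$ is not zero.
\end{proposition}

\begin{proof}
Suppose that $M_S(G)$ is commutative. Then the two maps $G\times_SG\to G$ given by $\gamma(x,y)=xyx^{-1}$ and $\mathrm{pr}(x,y)=y$ induce the same morphism of motives. Let $I=[0,1]\subset\C$. Apply \eqref{betti} to the extension by zero of the constant sheaf on $(0,1]$. We find that the maps of pairs
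\[
\gamma,\mathrm{pr}\colon\bigl((G\times_SG)_I,\ G_0\times G_0\bigr)\to(G_I,G_0)
\]
agree in rational cohomology. Here the subscripts denote restriction to $I$ and to $0$.

The space $G_I$ is a manifold with boundary, with interior $\SL_2(\C)\times(0,1)$. So the natural map $G_I\to\SL_2(\C)$ is a homotopy equivalence. It restricts to a homotopy equivalence from $G_0$ to the upper triangular subgroup. The same holds for $G\times_SG$. We may then pass to the maximal compact subgroups, namely the group $K$ of unit quaternions and its subgroup $T$ of unit complex numbers. All these maps respect the group laws. Hence $\gamma,\mathrm{pr}\colon(K\times K,T\times T)\to(K,T)$ agree in rational homology.

Consider the disc
\[
\Omega=\{z+r\mathbf j\mid z\in\C,\ r\geq0,\ |z|^2+r^2=1\}\subset K,
\]
whose boundary is $T$. Then $\Omega\times T$ is a relative $3$-cycle in $(K\times K,T\times T)$. The map $\mathrm{pr}$ sends it into $T$, so it kills its class. On the other hand, $\Omega/\partial\Omega\to K/T$ is a homeomorphism. So $\gamma$ sends the class to the image of the fundamental class under the map $K/T\times T\to K$, $(xT,y)\mapsto xyx^{-1}$. By Weyl's theorem the degree of this map is, up to sign, the order $2$ of the Weyl group. Since $H_3(K,\Q)\to H_3(K,T;\Q)$ is injective, we have a contradiction.
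\end{proof}

\subsection{A K\"unneth filtration that does not split}

\begin{proposition}
Let $S=\PP^1\times\A^1$, let $t$ be the coordinate on $\A^1$, and let $G=G(t,\mathcal O(1))$. Then $R_BM_S(G)$ is not the direct sum of its shifted cohomology sheaves. In particular Theorem \ref{splitting} fails in dimension two.
\end{proposition}

\begin{proof}
Let $X$ be the total space of $\mathcal O\oplus\mathcal O(1)$ over $S$, and let $w\colon W\to S$ be the closed subscheme $\{a=0,\ tb=0\}$ of $X$. The map $(a,b)\colon G\to X\smallsetminus W$ is an $\A^1$-bundle. The localization triangle for $W\subset X$ therefore reads
\[
R_BM_S(G)\to\Q\to Rw_!\Q[4].
\]
The unit section splits the first map, so $R_BM_S(G)\simeq\Q\oplus Rw_!\Q[3]$.

The map $w$ is an isomorphism over $t\neq0$ and a line bundle over $t=0$. So the cohomology sheaves of $Rw_!\Q$ are the constant sheaves on $\PP^1\times\C^\times$ and on $\PP^1\times\{0\}$, extended by zero. Their cohomology with compact support has total dimension $4+2=6$. If $R_BM_S(G)$ were the sum of its shifted cohomology sheaves, $H_c^*(W)$ would have dimension $6$.

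Now $W$ is the union of $\PP^1\times\A^1$ and the total space $\Lambda$ of $\mathcal O_{\PP^1}(1)$, glued along their zero sections. In the Mayer--Vietoris sequence, the map
\[
H_c^*(\PP^1\times\A^1)\oplus H_c^*(\Lambda)\to H^*(\PP^1)
\]
is multiplication by the Euler classes $0$ and $c_1(\mathcal O(1))$, via the Thom isomorphisms. It has rank one. Hence $\dim H_c^*(W)=(4-1)+(2-1)=4$.
\end{proof}

\appendix

\section{Generalities on relative motives}\label{app:motives}

Besides the six operations and localization, we use the following properties of $\DA$. The references to \cite{CD} concern Beilinson motives, which agree with $\DA$ by \cite[Theorem 16.2.18]{CD}.

\begin{enumerate}
\item[(A1)] The pullbacks to the geometric points of $S$ form a conservative family \cite[Lemma A.6]{AHP}. Motives of smooth algebraic spaces commute with base change \cite[Proposition A.8]{AHP}. In particular $M_S(\pi_0(G/S))$ is geometric, by localization along a stratification over which $\pi_0(G/S)$ is finite.
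\item[(A2)] If $S$ is a cofiltered limit of schemes $S_\lambda$ with affine transition maps, the category of geometric motives over $S$ is the colimit of those over the $S_\lambda$ \cite[\S4.3 and Proposition 14.3.1]{CD}.
\item[(A3)] If $u$ is a finite universal homeomorphism, then $u^*$ is an equivalence \cite[Th\'eor\`eme 3.9]{Ay2}. If $u$ is a finite \'etale surjection, the trace makes the identity a direct summand of $u_*u^*$.
\item[(A4)] For a closed immersion $i$ of codimension one between regular schemes, $i^!\Q\simeq\Q(-1)[-2]$ \cite[Theorem 14.4.1]{CD}.
\item[(A5)] We have $H^{n,w}(k)=0$ for a field $k$ and $n>w$. We have $H^{n,w}(X)=0$ for every scheme $X$ and $w<0$.
\end{enumerate}
The last statement reduces to schemes of finite type over $\Z$ by Mayer--Vietoris and (A2). By alterations and h-descent \cite[Theorem 14.3.4]{CD} it reduces further to regular schemes. There it follows from the comparison with $K$-theory \cite[Corollary 14.2.14]{CD}; see also \cite[Appendix B]{PL}.

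A \emph{generic cover} of $S$ is a morphism $u\colon U'\to U$, with $U\subset S$ open and non-empty, which is a composite of finite universal homeomorphisms and finite \'etale surjections. By (A3), the identity is a summand of $u_*u^*$, so $u^*$ is faithful. The algebraic closure $\bar\eta$ of a generic point of $S$ is a cofiltered limit of affine generic covers. Together with (A2), this proves the next lemma.

\begin{lemma}\label{generic}
A morphism of geometric motives that vanishes at $\bar\eta$ vanishes on a non-empty open subscheme of $S$.
\end{lemma}

\begin{lemma}\label{nilpotence}
Let $f\colon M\to N$ be a morphism of geometric motives over $S$ that vanishes at every geometric point. Then $f^{\otimes a}=0$ for some $a\geq1$.
\end{lemma}

\begin{proof}
By Lemma \ref{generic}, $j^*f=0$ for some non-empty open subscheme $j\colon U\to S$. Let $i$ be its reduced complement. By noetherian induction, $i^*f^{\otimes a}=0$ for some $a$. By localization, $f$ factors through $i_*i^*M$. So $f\otimes f^{\otimes a}$ factors through the morphism $\id_{i_*i^*M}\otimes f^{\otimes a}$. By the projection formula this morphism is $i_*(\id_{i^*M}\otimes i^*f^{\otimes a})$, which is zero.
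\end{proof}

\section{Conilpotent Hopf algebras}\label{app:hopf}

This appendix is the Cartier--Milnor--Moore theorem, proved by the method of \cite{Pa,Ca}. We include the argument to show that it needs no kernels other than those of idempotents.

Let $(H,\mu,\eta,\Delta,\varepsilon)$ be a cocommutative Hopf algebra in a $\Q$-linear pseudo-abelian symmetric monoidal category. Write $\Delta^n\colon H\to H^{\otimes n}$ and $\mu^n\colon H^{\otimes n}\to H$ for the iterated coproduct and product. Put
\[
J=\id-\eta\varepsilon,\qquad\delta_n=J^{\otimes n}\circ\Delta^n .
\]
We assume that $H$ is \emph{conilpotent}: $\delta_n=0$ for one, hence for all large, $n$.

For an algebra $A$, the space $\Hom(H,A)$ is a ring under the convolution $f*g=\mu(f\otimes g)\Delta$. The morphisms with $f\eta=0$ satisfy $f=fJ$, so they form a nilpotent ideal. Hence the convolution logarithm of a unit-preserving morphism is defined, and it is compatible with algebra morphisms $A\to A'$. Put $e=\log(\id_H)$ and $e_n=e^{*n}/n!$. Then $e_n=0$ for large $n$, and
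\begin{equation}\label{power}
\id^{*m}=\sum_{n\geq0}m^ne_n\qquad(m\in\Z).
\end{equation}

\begin{proposition}\label{hopf}
\begin{enumerate}
\item The morphism $e$ is idempotent. We call its image $P$ the \emph{primitive part}, and write $e=\iota\alpha$ with $\alpha\colon H\to P$ and $\iota\colon P\to H$.
\item The morphisms $\varphi_n=\alpha^{\otimes n}\Delta^n$ define an isomorphism of coalgebras $H\to\Sym P$. Under it, $e_n$ is the projector onto $\Sym^nP$, and $\id^{*m}$ acts on $\Sym^nP$ by $m^n$.
\item If $\Sym^cP=0$, then $\delta_c=0$.
\item The commutator of $H$ induces a Lie bracket on $P$, and $H$ is the universal enveloping algebra of $P$. It is commutative if and only if the bracket is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $i_1=\id\otimes\eta$ and $i_2=\eta\otimes\id$. Call $x\colon X\to H$ primitive if $\Delta x=i_1x+i_2x$. In that case $Jx=x$ and $\delta_nx=0$ for $n\geq2$, so $ex=x$. The three morphisms $\Delta,i_1,i_2\colon H\to H\otimes H$ are algebra morphisms, and $\Delta=i_1*i_2=i_2*i_1$ by cocommutativity. Taking logarithms gives $\Delta e=i_1e+i_2e$. So $e$ is primitive, and $e^2=e$.

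(2) Let $\sigma_n\colon\Sym^nP\to H$ be the restriction of $\frac1{n!}\mu^n\iota^{\otimes n}$. Since $\iota$ is primitive and $\Delta^m$ is multiplicative, $\Delta^m\mu^n\iota^{\otimes n}$ is a sum over all ways to distribute $n$ factors among $m$ places. Permutations act trivially on $\Sym^nP$. Hence
\begin{equation}\label{coproduct}
\Delta^m\sigma_n=\sum_{n_1+\dots+n_m=n}(\sigma_{n_1}\otimes\dots\otimes\sigma_{n_m})\big|_{\Sym^nP}.
\end{equation}
Composing with $\mu^m$ gives $\id^{*m}\sigma_n=m^n\sigma_n$ for $m\geq1$. By \eqref{power}, $e\sigma_n=0$ for $n\neq1$. Thus $\alpha\sigma_n=0$ for $n\neq1$, while $\alpha\sigma_1=\id$. Now \eqref{coproduct} shows that $\varphi_m\sigma_n$ is the identity for $m=n$ and zero otherwise. In the other order, $\sigma_n\varphi_n=e_n$, and $\sum_ne_n=\id$. Compatibility with the coproduct is \eqref{coproduct} for $m=2$.

(3) For $n<c$, every term of \eqref{coproduct} with $m=c$ has a factor $\sigma_0=\eta$, which is killed by $J$. So $\delta_c\sigma_n=0$ for all $n$.

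(4) Let $\tau$ be the symmetry. The morphism $\mu(1-\tau)(\iota\otimes\iota)$ is primitive, so it factors through $P$. This defines the bracket. Let $f\colon P\to A$ be a morphism to an algebra that carries the bracket to the commutator. Define $F\colon H\to A$ by $F\sigma_n=\frac1{n!}\mu^nf^{\otimes n}|_{\Sym^nP}$, and put
\[
D_n=F\mu^n\iota^{\otimes n}-\mu^nf^{\otimes n}\colon P^{\otimes n}\to A .
\]
We have $D_0=0$ and $D_1=0$. For an adjacent transposition $\tau'$, the morphism $D_n(1-\tau')$ is the composite of a bracket with $D_{n-1}$. If $D_{n-1}=0$, then $D_n$ is therefore invariant under permutations. As it vanishes on $\Sym^nP$, it is zero. By (2), the morphisms $\mu^n\iota^{\otimes n}$ jointly form a split epimorphism onto $H$. It follows that $F$ is the unique algebra morphism extending $f$. The same epimorphism shows that $H$ is commutative when the bracket is zero, and the converse is clear.
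\end{proof}

\begin{lemma}\label{tensor}
If $H$ and $H'$ are conilpotent with primitive parts $P$ and $P'$, then $H\otimes H'$ is conilpotent with primitive part $P\oplus P'$.
\end{lemma}

\begin{proof}
By Proposition \ref{hopf}, $H\otimes H'$ is a coalgebra with a finite grading by total symmetric degree, and its part of degree zero is the unit. The morphism $\delta_n$ preserves the degree and takes values in degrees at least $n$, so it vanishes for large $n$. The endomorphism $\id^{*2}$ acts by $2^n$ in degree $n$. Its eigenspace for the eigenvalue $2$ is thus $P\oplus P'$.
\end{proof}

\end{document}
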